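\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Leb}{\mathrm{Leb}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\DeclareMathOperator{\gap}{gap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
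\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Woven Green currents for meromorphic correspondences]{Woven Green currents for meromorphic correspondences on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F80, 32U40, 32H50}
\keywords{Meromorphic correspondences, Green currents, woven currents, dynamical degrees}

\begin{document}

\begin{abstract}
Let $f$ be a meromorphic correspondence on a compact K\"ahler manifold $(X,\omega)$ of any dimension. We prove that if two consecutive dynamical degrees satisfy $d_q>d_{q+1}$, then every cluster value of the normalized currents $(f^n)^*\omega^q$ is woven. No other assumption on $f$ or $X$ is needed. The condition is sharp: in every dimension and intermediate bidegree, we construct a holomorphic correspondence with $d_{q-1}<d_q=d_{q+1}$ whose Green current is not woven.
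\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A positive current is \emph{woven} if it is an average of currents of integration on pieces of complex submanifolds. It is \emph{laminar} if the pieces can be chosen not to cross. These notions go back to Bedford--Lyubich--Smillie \cite{BLS93} and Dinh \cite{Din05}, and they are the starting point of the geometric study of Green currents and of their intersections.

In dimension two, such structures were found for automorphisms of projective K3 surfaces \cite{Can01} and for meromorphic maps of projective surfaces \cite{Duj03,DDG10}. In higher dimension, they were obtained for regular polynomial automorphisms and automorphisms of projective manifolds \cite{Din05}, for automorphisms of compact K\"ahler manifolds with simple action on cohomology \cite{dTD12}, and for H\'enon-like maps \cite{BDR}.

For correspondences, the closest result is the recent theorem of Luo and Vergamini \cite{LV26b}. They prove that the Green currents $T^\pm$ of $f$ are woven when $X$ is a projective surface, $f$ and $f^{-1}$ are holomorphic, the action of $f^*$ on $H^{1,1}$ is simple, and $d_1>\max\{d_0,d_2\}$. They also raise the question of higher dimension. We show here that one inequality between dynamical degrees suffices in every dimension, and that this inequality cannot be weakened.

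\medskip

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k$, with $\int_X\omega^k=1$. A \emph{meromorphic correspondence} $f$ on $X$ is given by an effective $k$-cycle in $X\times X$, each component of which projects onto both factors. For $0\le l\le k$, set
\[
 \delta_l(n):=\int_X(f^n)^*\omega^l\wedge\omega^{k-l},\qquad d_l:=\lim_{n\to\infty}\delta_l(n)^{1/n}.
\]
Throughout the paper, $1\le q\le k-1$ and $p:=k-q$. The Green currents of order $q$ that we consider are the limits of the currents
\[
 T_n:=\delta_q(n)^{-1}(f^n)^*\omega^q,
\]
which have mass one, and the limits of their averages.

\begin{theorem}\label{thm:main}
Let $f$ be a meromorphic correspondence on a compact K\"ahler manifold $X$, and suppose that $d_q>d_{q+1}$. Then every current in the closed convex hull of $\{T_n\}_{n\ge1}$ is woven. In particular, every cluster value of $(T_n)$ is woven.

The same holds for the currents $\delta_q(n)^{-1}(f^n)^*\alpha$, where $\alpha$ is any continuous $(q,q)$-form with values in the interior of the strongly positive cone.
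\end{theorem}

Since $d_l(f^{-1})=d_{k-l}(f)$, the theorem also applies to the pushforwards $(f^n)_*\omega^p$ when $d_q>d_{q-1}$. In the setting of \cite{LV26b}, the currents $T_n$ converge to $T^+$ by \cite[Proposition~5.9]{DNV18}, so the theorem of Luo and Vergamini is a special case. We assume no projectivity, holomorphicity, algebraic stability or simplicity. We also need no information on the other dynamical degrees, which for a correspondence need not form a unimodal sequence \cite{LV26a}.

Our second result shows that the inequality must be strict, even in the setting of \cite{LV26b}.

\begin{theorem}\label{thm:sharp}
For all $1\le q\le k-1$, there is a correspondence $f$ on a projective manifold of dimension $k$ with the following properties:
\begin{enumerate}
\item $f$ and $f^{-1}$ are holomorphic, and $d_{q-1}<d_q=d_{q+1}$;
\item $d_q$ is a simple eigenvalue of $f^*$ on $H^{q,q}$ and the only one of maximal modulus;
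\item the currents $T_n$ converge to a current which is not woven.
\end{enumerate}
\end{theorem}

The first non-laminar Green currents are due to Dujardin \cite{Duj16}. They come from endomorphisms of $\Pb^2$, for which $d_2=d_1^2$. The conclusion of Theorem~\ref{thm:main} is also optimal, in that ``woven'' cannot be replaced by ``laminar''; see Example~\ref{ex:laminar}.

\medskip

Let us describe the proof of Theorem~\ref{thm:main}. As in \cite{LV26b}, we work on smooth models of the iterated graphs. Since $X$ may have no subvarieties, we pull back local pieces of affine subspaces and cut the resulting manifolds into open curves. In place of a genus bound, we show that the curvature and the branching of these curves are bounded on average by
\begin{equation}\label{eq:Delta}
 \Delta(n):=\sum_{j=0}^n\delta_{q+1}(j)\,\delta_q(n-j).
\end{equation}
Curvature bounds were used for a similar purpose in \cite{Din05,dT08,dTD12}. An estimate of the hyperbolic area then produces many discs of definite size. Following Dinh \cite{Din05}, we pass from discs to balls with the Sibony--Wong theorem.

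It remains to see that $\Delta(n)=O(\delta_q(n))$. This is immediate for holomorphic $f$, because then $\delta_q(n)\asymp n^sd_q^n$ for some $s$. In general it follows from the estimate
\[
 \delta_q(n+j)\ge c_\lambda\,\lambda^j\,\delta_q(n)\qquad\text{for every }0<\lambda<d_q,
\]
which we prove for all meromorphic correspondences. For single-valued maps, the regularity of degree growth has been studied by Xie \cite{Xie24} and Hu \cite{Hu26}, and we borrow one of Xie's ideas. For correspondences, the graph of $f^n$ may have exponentially many components with different growth rates. We handle them by an ergodic argument.

\begin{remark}
For holomorphic $f$ with $d_{q-1}<d_q$, a closed current $T_c$ is attached in \cite{LV26a} to each class $c$ in the dominant eigenspace of $f^*$. When also $d_q>d_{q+1}$, Theorem~\ref{thm:main} covers the $T_c$ generated by closed forms $\alpha$ as in the statement. These fill a non-empty open cone, which contains the main Green current when the action is simple. We make no claim about the other $T_c$.
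\end{remark}

\noindent\textbf{Outline of the paper.} Section~\ref{sec:prel} contains the background and the smooth models. The lower bound on degrees is proved in Section~\ref{sec:growth}. Section~\ref{sec:graphs}, which is independent of it, constructs graphs of definite size. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in the Appendix.

\section{Preliminaries}\label{sec:prel}

The letters $C$ and $c$ denote positive constants which may change from line to line. We normalize $\ddc$ so that $\ddc\log|z|=\delta_0$ on $\C$.

\subsection{Intersection inequalities}

Let $W$ be a connected compact K\"ahler manifold of dimension $k$. Call a $(1,1)$-class \emph{admissible} if it contains a smooth semi-positive form which is K\"ahler on a dense open set. We write cup products by juxtaposition. A product of $k$ admissible classes is a positive number. The next lemma consists of the Khovanskii--Teissier inequality and its reverse forms; see \cite{LX,HX}.

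\begin{lemma}\label{lem:KT}
Let $x,u$ be admissible. Let $\Theta$ denote a product of admissible classes of the appropriate degree. The constants below depend only on $k$.
\begin{enumerate}
\item The sequence $l\mapsto x^{k-l}u^l$ is log-concave.
\item If $\Theta'$ is obtained by replacing some factors of $\Theta$ by $u$, then $\dfrac{x\Theta}{u\Theta}\le C\,\dfrac{x\Theta'}{u\Theta'}$.
\item We have $x^l\Theta\le C\,\dfrac{x^lu^{k-l}}{u^k}\,u^l\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta_0$ be a product of $k-2$ admissible classes. By the mixed Hodge index theorem \cite{DN06}, the form $Q(x,y):=xy\Theta_0$ is negative semi-definite on the orthogonal of $u$. This gives (1). Scale $u$ so that $Q(u,u)=1$, and write $x=Q(x,u)u+x'$. Since $Q(x,x)\ge0$, we have $-Q(x',x')\le Q(x,u)^2$. By Cauchy--Schwarz, for admissible $y$,
\[
 Q(x,y)Q(u,u)\le2\,Q(x,u)Q(y,u).
\]
This is (2) for one replacement, and we iterate it. For (3), multiply the inequalities
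\[
 \frac{x^iu^{l-i}\Theta}{x^{i-1}u^{l-i+1}\Theta}\le C\frac{x^iu^{k-i}}{x^{i-1}u^{k-i+1}},\qquad1\le i\le l,
\]
which follow from (2).
\end{proof}

\subsection{Smooth models for iterated graphs}\label{subsec:models}

Let $Y$ be the disjoint union of K\"ahler desingularizations of the components of the graph of $f$, repeated according to multiplicity. Let $\pi_1,\pi_2:Y\to X$ be the projections and $\omega_Y$ a K\"ahler form on $Y$. Choose a proper analytic set $\cB\subset X$ such that $\pi_1$ and $\pi_2$ are local biholomorphisms outside $\pi_1^{-1}(\cB)$. After blowing up $Y$ over $\cB$, we may assume that the ideal of $\cB$ pulls back under $\pi_1$ to the ideal of a divisor $R$. Set
\[
 Y_n^\circ:=\{(y_1,\dots,y_n)\in(Y\setminus|R|)^n:\ \pi_2(y_j)=\pi_1(y_{j+1})\text{ for }j<n\}.
\]
This is a manifold of dimension $k$. Let $Y_n$ be a K\"ahler desingularization of its closure in $Y^n$ which is an isomorphism over $Y_n^\circ$, and put $Y_0:=X$. We have holomorphic maps
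\[
 y_j:Y_n\to Y,\qquad x_0:=\pi_1\circ y_1,\qquad x_j:=\pi_2\circ y_j\quad(1\le j\le n),
\]
all of which are local biholomorphisms on $Y_n^\circ$. The graph of $f^n$ is $(x_0,x_n)_*Y_n$, so $(f^n)^*\alpha=(x_0)_*x_n^*\alpha$. Put $\omega_j:=x_j^*\omega$.

A \emph{word} of length $n$ is a connected component $W$ of $Y_n$. For $0\le i\le j\le n$, forgetting coordinates maps $W$ dominantly to a word $W[i,j]$ of length $j-i$. Set
\[
 \delta_l(W):=\int_W\omega_0^{k-l}\wedge\omega_n^l,\qquad e(W):=\delta_0(W),\qquad\|W\|_l:=\delta_l(W)/e(W).
\]
Then $\delta_l(n)=\sum_W\delta_l(W)$, and $e(W)$ is the degree of $x_0|_W$. Lemma~\ref{lem:KT}(1) gives $\delta_l(W)\ge1$, hence $\|W\|_l\ge d_0^{-n}$. Ratios of intersection numbers are unchanged by generically finite pullback. So Lemma~\ref{lem:KT}(3) with $u=\omega_j$ gives a constant $C_0=C_0(k)\ge1$ such that
\begin{equation}\label{eq:submult}
 \|W\|_l\le C_0\,\|W[0,j]\|_l\,\|W[j,n]\|_l .
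\end{equation}

Suppose that a word $A$ ends with a word $U$, and that a word $B$ begins with $U$. A \emph{gluing} of $A$ and $B$ is a word that begins with $A$ and ends with $B$, the two overlapping exactly along $U$. A generic point of $X$ is the origin of $e(A)$ orbits in $A$, and a generic orbit in $U$ has $e(B)/e(U)$ continuations in $B$. Therefore
\begin{equation}\label{eq:markov}
 \sum_{\text{gluings }W}e(W)=\frac{e(A)\,e(B)}{e(U)}.
\end{equation}
Taking $U=X$, of length zero, we recover the known inequality $\delta_l(j+n)\le C_0\delta_l(j)\delta_l(n)$; see \cite{DS08}. In particular, $d_l$ exists and $C_0\delta_l(n)\ge d_l^n$.

\begin{lemma}\label{lem:mixed}
Let $\Xi:=\omega_0^{p-1}\wedge\omega_n^q$. With $C$ independent of $n$, we have
\[
 \int_{Y_n}\Big(\omega_0+\omega_n+\sum_{j=1}^ny_j^*\omega_Y\Big)\wedge\Xi\le C\Delta(n).
\]
\end{lemma}

\begin{proof}
The first two terms contribute $\delta_q(n)+\delta_{q+1}(n)\le\Delta(n)$. On a word $W$, apply Lemma~\ref{lem:KT}(3) twice with $u=\omega_j$. The ratio $(y_j^*\omega_Y)u^{k-1}/u^k$ is computed on a component of $Y$, so it is bounded. We get
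\[
 \int_Wy_j^*\omega_Y\wedge\Xi\le C\int_W\omega_0^{p-1}\wedge\omega_j\wedge\omega_n^q\le C\,e(W)\,\|W[0,j]\|_{q+1}\|W[j,n]\|_q .
\]
By \eqref{eq:markov}, the sum over $W$ is at most $C\delta_{q+1}(j)\delta_q(n-j)$.
\end{proof}

\subsection{Woven currents and extension of germs}

\begin{definition}
A positive $(q,q)$-current is \emph{woven} if it equals $\int[Z]\d\nu(Z)$. Here $\nu$ is a positive measure on the set of connected, locally closed complex submanifolds $Z$ of dimension $p$, and $\int\operatorname{vol}(Z)\d\nu(Z)<\infty$.
\end{definition}

Allowing singular pieces, as in \cite{dTD12,LV26b}, gives the same notion. If $\rho\ge0$ is a bounded continuous function on a submanifold $Z$ of finite volume, then $\rho[Z]=\int_0^\infty[\{\rho>s\}]\d s$ is woven.

We will use the following form of the Sibony--Wong theorem \cite{SW80}; see \cite[Lemma~3.7]{Din05}.

\begin{theorem}\label{thm:SW}
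There is $c=c(p)>0$ with the following property. Let $\phi$ be a holomorphic germ at $0\in\C^p$ with values in $\C^N$. Suppose that, for a set of lines through $0$ of invariant probability at least $1/2$, the restriction of $\phi$ extends to the disc of radius $r$ with $\|\phi-\phi(0)\|\le M$. Then $\phi$ extends to the ball of radius $cr$ with the same bound.
\end{theorem}

\section{Growth of the degrees}\label{sec:growth}

The main result of this section needs no assumption on the dynamical degrees.

\begin{proposition}\label{prop:growth}
For every $0<\lambda<d_q$, there is $c>0$ such that $\delta_q(n+j)\ge c\lambda^j\delta_q(n)$ for all $n,j\ge0$.
\end{proposition}

\subsection{A gluing lemma}

For a word $W$ of length $n$, define the \emph{loss} at $j$ and the \emph{gap} at $1\le l<k$ by
\[
 \rho_l(W;j):=\log\frac{C_0\|W[0,j]\|_l\|W[j,n]\|_l}{\|W\|_l}\ge0,\qquad
 \gap_l(W):=\log\frac{\|W\|_l^2}{\|W\|_{l-1}\|W\|_{l+1}}\ge0 .
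\]

\begin{lemma}\label{lem:glue}
There is $C_1=C_1(k)$ such that the following holds for $\gamma\ge C_1$ and $D\ge0$. Let $W$ be a gluing of $A$ and $B$ along a word $U$ of length $m$. Let $j+m$ be the length of $A$, and put $A':=A[0,j]$. Assume that
\begin{enumerate}
\item[(i)] $\rho_l(A;j)\le\gamma$ for all $l$;
\item[(ii)] for every $1\le l<k$, either $\gap_l(U)\ge3\gamma$ or $\gap_l(A')\le D$;
\item[(iii)] $\rho_q(B;m)\le\gamma$.
\end{enumerate}
Then $\|W\|_q\ge e^{-C_1(\gamma+D)}\|A'\|_q\|B\|_q$.
\end{lemma}

\begin{proof}
Let $a,u,v,b$ be the classes on $W$ of $\omega_0$, $\omega_j$, $\omega_{j+m}$ and of the last $\omega_i$. Divide all intersection numbers by $u^k$, and set
\[
 P_l:=a^{k-l}u^l,\qquad\alpha_l:=P_{l-1}/P_l,\qquad M_l:=u^{k-l}v^l,\qquad\mu_l:=M_l/M_{l-1}.
\]
Then $\gap_l(A')=\log(\alpha_{l+1}/\alpha_l)$ and $\gap_l(U)=\log(\mu_l/\mu_{l+1})$. In particular, $\alpha_l$ is non-decreasing and $\mu_l$ is non-increasing. We have to bound $a^pb^q/u^pb^q$ from below by $e^{-C_1(\gamma+D)}P_q$, where $P_q=\alpha_{q+1}\cdots\alpha_k$. Fix $q<l\le k$ and put $\Theta:=a^{k-l}v^{l-1-q}b^q$.

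\medskip\noindent\textbf{Claim 1.} We have $v\Theta\le Ce^\gamma\mu_l\,u\Theta$.

For $q\le i\le k$, let
\[
 G_i:=\frac{u^{k-i}v^{i-q}b^q}{M_i}\cdot\frac{v^k}{v^pb^q}.
\]
Then $G_k=1$, and $G_q\ge e^{-\gamma}$ by (iii). Replacing $b$ by $v$ in Lemma~\ref{lem:KT}(2) gives $G_{i-1}\le CG_i$. Hence $ce^{-\gamma}\le G_i\le C$ for all $i$. Replacing $a$ by $u$ in the same lemma gives $v\Theta/u\Theta\le C\mu_lG_l/G_{l-1}$. This proves the claim.

\medskip\noindent\textbf{Claim 2.} For $1\le r<k$, we have $u\Theta\le Ce^\gamma\big(a\Theta/\alpha_{r+1}+v\Theta/\mu_r\big)$.

This is a variant of the recursive inequalities of \cite{Xie24}. Rescale $a$ and $v$ so that $\alpha_{r+1}=\mu_r=1$. Then $P_r=\max_iP_i$ and $M_r=\max_iM_i$. Lemma~\ref{lem:KT}(3) gives $ua^iv^{k-1-i}\le CP_{k-i}M_{k-1-i}$. So the class $w:=a+v$ satisfies $uw^{k-1}\le CP_rM_r$. By (i), we have $w^k\ge a^{k-r}v^r\ge e^{-\gamma}P_rM_r$. Lemma~\ref{lem:KT}(2) now gives $u\Theta/w\Theta\le Cuw^{k-1}/w^k\le Ce^\gamma$, as claimed.

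\medskip
Let $r$ be the largest index with $1\le r<l$ and $\gap_r(U)\ge3\gamma$. Put $r:=0$ if there is none. If $r\ge1$, then $\mu_l\le e^{-3\gamma}\mu_r$. By Claim 1, the last term in Claim 2 is then at most $Ce^{-\gamma}u\Theta\le\frac12u\Theta$. Thus
\[
 a\Theta\ge ce^{-\gamma}\alpha_{r+1}\,u\Theta .
\]
This also holds for $r=0$, since $u\Theta/a\Theta\le Cua^{k-1}/a^k=C/\alpha_1$. By (ii), we have $\alpha_{r+1}\ge e^{-kD}\alpha_l$. Replacing $v$ by $u$ in Lemma~\ref{lem:KT}(2), we obtain
\[
 \frac{a^{k-l+1}u^{l-1-q}b^q}{a^{k-l}u^{l-q}b^q}\ge c\,\frac{a\Theta}{u\Theta}\ge ce^{-\gamma-kD}\alpha_l .
\]
The product of these inequalities over $q<l\le k$ is the desired bound.
\end{proof}

\subsection{Extensions of a word}

Write $d:=d_q$. For a word $B$ of length $n$, set
\[
 N_j(B):=\sum_{W[j,j+n]=B}\frac{\delta_q(W)}{\delta_q(B)},
\]
where $W$ runs over words of length $j+n$. By \eqref{eq:submult} and \eqref{eq:markov},
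\begin{equation}\label{eq:N}
 N_j(B)\le C_0\delta_q(j),\qquad N_{j+j'}(B)\le C_0\delta_q(j')N_j(B).
\end{equation}
The next lemma says that a word whose extensions grow fast at one fixed scale has the full growth rate at all large scales.

\begin{lemma}\label{lem:dichotomy}
There is $L\ge1$ with the following property. For every $0<\lambda<d$, there is $j_0$ such that $N_j(B)\ge\lambda^j$ whenever $j\ge j_0$ and $N_L(B)>d^L/2$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $L$ there are $\lambda_L<d$, infinitely many integers $J$, and words $B_{L,J}$ such that
\begin{equation}\label{eq:contra}
 N_L(B_{L,J})>d^L/2,\qquad N_J(B_{L,J})<\lambda_L^J .
\end{equation}

\smallskip\noindent\textbf{\textit{Step 1.}} \textit{A stationary random word.}
Let $B=B_{L,J}$ have length $n$. Choose a random word $W$ of length $L+n$ ending with $B$, with probability proportional to $\delta_q(W)$. For $m\le L$ and $0\le i\le L-m$, set
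\[
 U_i:=W[i,i+m],\qquad B_i:=W[i,L+n],\qquad\rho^{(i)}:=\rho_q(B_i;m).
\]
Choose $i$ uniformly and independently of $W$, and let $\nu_{B,m}$ be the law of $U_i$. Define also
\[
 \varpi_m(U):=\delta_q(U)/\delta_q(m),\qquad\epsilon_m:=\log\big(C_0\delta_q(m)d^{-m}\big)=o(m).
\]
Thus $\varpi_m$ is a probability on words of length $m$. Let $\varphi$ be a positive function on these words, and let $I$ be a residue class modulo $m$ in $\{0,\dots,L-m\}$. We have $e^{\rho^{(i)}}\|B_i\|_q=C_0\|U_i\|_q\|B_{i+m}\|_q$. Multiply these identities over $i\in I$, and apply \eqref{eq:submult} to the two remaining segments of $[0,L]$, which have length less than $m$. Summing over $W$ with \eqref{eq:markov} and using $N_L(B)>d^L/2$, we get
\[
 \E\prod_{i\in I}e^{\rho^{(i)}}\varphi(U_i)\le C_m\big(e^{\epsilon_m}\varpi_m(\varphi)\big)^{\#I},
\]
where $C_m$ depends only on $f$ and $m$. Jensen's inequality and a sum over the classes $I$ give
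\begin{equation}\label{eq:jensen}
 \E\rho^{(i)}+\nu_{B,m}(\log\varphi)\le\epsilon_m+\log\varpi_m(\varphi)+O_m(1/L).
\end{equation}

There are finitely many words of each length. After extracting subsequences, $\nu_{B_{L,J},m}$ converges for every $m$ to a probability $\nu_m$, when first $J\to\infty$ and then $L\to\infty$. Both restrictions of $\nu_{m+1}$ to length $m$ equal $\nu_m$. Hence there is a stationary random family of compatible words $\bW[i,j]$, for integers $i\le j$, such that $\bW[0,m]$ has law $\nu_m$. For a non-empty set $\cA$ of words of length $m$, taking $\varphi=1+\mathbf 1_{\cA}/\varpi_m(\cA)$ in \eqref{eq:jensen} yields
\begin{equation}\label{eq:entropy}
 \nu_m(\cA)\log\big(1/\varpi_m(\cA)\big)\le\epsilon_m+\log2 .
\end{equation}

\smallskip\noindent\textbf{\textit{Step 2.}} \textit{Typical words satisfy \textup{(i)} and \textup{(ii)} of Lemma~\ref{lem:glue}.}
By \eqref{eq:submult} and Kingman's theorem, $m^{-1}\log\|\bW[0,m]\|_l$ converges in $L^1$ to a shift-invariant limit. By stationarity, $j^{-1}\log\|\bW[-j,0]\|_l$ has the same limit in $L^1$. So $\gap_l(\bW[0,m])/m$ and $\gap_l(\bW[-j,0])/j$ converge in probability to the same variable $\Gamma_l\ge0$. Set
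\[
 E(j):=\sum_l\E\log\big(C_0\|\bW[0,j]\|_l\big)=\Lambda j+o(j).
\]
Choose $\varepsilon>0$ such that, with probability at least $0.99$, no $\Gamma_l$ lies in $(0,4\varepsilon]$. Then fix $m$ so large that $\gamma:=\varepsilon m$ has the following properties:
\begin{itemize}
\item $\gamma\ge C_1$, $\ \epsilon_m\le\gamma/100$, and $E(m)-m\Lambda\le\gamma/100$;
\item with probability at least $0.98$, every $l$ satisfies $\gap_l(\bW[0,m])\ge3\gamma$ or $\Gamma_l=0$.
\end{itemize}
The expectation of $\sum_l\rho_l(\bW[-j,m];j)$ is $E(j)+E(m)-E(j+m)$. Its average over $J\le j<2J$ telescopes, and tends to $E(m)-m\Lambda$ as $J\to\infty$. So for every large $J$ we can choose $j\in[J,2J)$ for which this expectation is at most $\gamma/50$. There is also $D_J=o(J)$ such that, with probability at least $0.99$, we have $\gap_l(\bW[-j,0])\le D_J$ whenever $\Gamma_l=0$. Let $\cA$ be the set of words $A$ of length $j+m$ satisfying (i) and (ii) with $D=D_J$. Markov's inequality gives $\nu_{j+m}(\cA)\ge0.9$.

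\smallskip\noindent\textbf{\textit{Step 3.}} \textit{Gluing.}
Fix $L$ so large in our subsequence that, for $B=B_{L,J}$ with $J$ large,
\[
 \|\nu_{B,m}-\nu_m\|_{\ell^1}\le0.1\qquad\text{and}\qquad\operatorname{Prob}(\rho^{(i)}\le\gamma)\ge0.9 .
\]
The second condition follows from \eqref{eq:jensen} with $\varphi=1$. From now on $J\to\infty$, and constants may depend on $m$ and $L$. Let $\cA_U$ be the set of words in $\cA$ ending with $U$, and put
\[
 s_U:=\nu_{j+m}(\cA_U)\le\nu_m(U),\qquad t_U:=\operatorname{Prob}(U_i=U,\ \rho^{(i)}\le\gamma)\le\nu_{B,m}(U).
\]
Then $\sum_U\min(s_U,t_U)\ge0.9+0.9-1.1$. Hence there are a word $U$ and a value of $i$ such that $s_U\ge c$, and such that the event $\{U_i=U,\ \rho^{(i)}\le\gamma\}$ has probability at least $c$ for this $i$. Let $\mathcal E$ be the set of values of $B_i$ on this event. By \eqref{eq:N} and \eqref{eq:contra}, we have
\[
 \sum_{B'\in\mathcal E}\delta_q(B')\ge c\,\delta_q(B).
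\]
By \eqref{eq:entropy}, we have
\[
 \sum_{A\in\cA_U}\delta_q(A)=\delta_q(j+m)\,\varpi_{j+m}(\cA_U)\ge e^{-o(J)}d^j .
\]
Lemma~\ref{lem:glue} applies to every gluing of $A\in\cA_U$ and $B'\in\mathcal E$. By \eqref{eq:submult} and \eqref{eq:markov}, the sum of $\delta_q$ over these gluings is at least $e^{-o(J)}\delta_q(A)\delta_q(B')$. All of them extend $B$ by $j+L-i$ steps, and distinct pairs $(A,B')$ give distinct words. Therefore $N_{j+L-i}(B)\ge e^{-o(J)}d^j$. Since $J\le j<2J$, the second inequality in \eqref{eq:N} gives $N_J(B)\ge e^{-o(J)}d^J$. This contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $L$ be as in Lemma~\ref{lem:dichotomy}. We may assume that $\theta:=d^L/(2\lambda^L)<1$. For $j\ge j_0$ and every word $B$, the lemma and \eqref{eq:N} give $N_L(B)\le d^L/2+C\lambda^{-j}N_j(B)$. Multiply by $\delta_q(B)$ and sum over the words of length $n$. We obtain
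\[
 \delta_q(n+L)\le\theta\lambda^L\delta_q(n)+C\lambda^{-j}\delta_q(n+j).
\]
With a larger $C$ this holds for $j<j_0$ as well, since then $\delta_q(n+j_0)\le C\delta_q(n+j)$. Fix $N$ and put $s_n:=\lambda^{N-n}\delta_q(n)/\delta_q(N)$ for $n\le N$. Taking $j=N-n$ gives $s_{n+L}\le\theta s_n+C$. For $n<L$, the numbers $s_n$ are bounded independently of $N$, because $C_0\delta_q(N)\ge d^N$. So all the $s_n$ are bounded independently of $N$, which is the assertion.
\end{proof}

\section{Graphs of definite size}\label{sec:graphs}

Let $\B$ be the unit ball of $\C^k$ and $\B^2:=\B\times\B$. Fix compact sets $K,K'\subset\B^2$ with $K$ in the interior of $K'$. The constants in this section do not depend on $n$.

\subsection{Discs in a curve}

Let $\Sigma$ be a possibly disconnected Riemann surface. Let $F:\Sigma\to\B^2$ be a proper holomorphic map, non-constant on each component. Denote by $\d A$ the induced area form, and by $\kappa$ the positive measure $2\pi\,\ddc\log\|F'\|$. Its diffuse part is the absolute curvature, and it has an atom of mass $2\pi(m-1)$ at each point where $F$ has multiplicity $m$.

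\begin{lemma}\label{lem:curve}
Let $t:\Sigma\to\C$ be the composition of $F$ with a linear form of norm one on the first factor. Let $\Sigma(r)$ be the set of $y\in F^{-1}(K)$ such that $t$ has no inverse branch on the disc $D(t(y),r)$ sending $t(y)$ to $y$. Then
\[
 \int_{\Sigma(r)}t^*\Leb\le Cr\int_{F^{-1}(K')}(\d A+\kappa),
\]
where $C$ depends only on $K$ and $K'$.
\end{lemma}

\begin{proof}
Each component of $\Sigma$ is hyperbolic. Write the area form of the Poincar\'e metric of curvature $-1$ as $\d A_h=e^{2v}\d A$. The Laplacian of $v$ is the measure $\d A_h-\kappa$. Let $\psi$ be the pullback by $F$ of a cut-off function which equals $1$ on $K$ and is supported in $K'$. Then $\psi$ has compact support, and $|\nabla\psi|\le C$ in the induced metric.

The function $\theta:=e^v/(1+e^v)$ is locally Lipschitz, also at the branch points, and $\nabla\theta=\theta(1-\theta)\nabla v$. Testing the equation against $\psi^4\theta$ gives
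\begin{align*}
 \int\psi^4\theta\d A_h
 &\le\int\psi^4\kappa+\int\Big(4\psi^3\theta|\nabla\psi||\nabla v|-\psi^4\theta(1-\theta)|\nabla v|^2\Big)\d A\\
 &\le\int\psi^4\kappa+4\int\psi^2e^v|\nabla\psi|^2\d A ,
\end{align*}
where we used $\theta/(1-\theta)=e^v$. Now $e^{2v}\le2\theta e^{2v}+1$ and $8\psi^2e^v|\nabla\psi|^2\le\frac12\psi^4e^{2v}+32|\nabla\psi|^4$. Hence
\begin{equation}\label{eq:hyp}
 \int_{F^{-1}(K)}\d A_h\le\int\psi^4\d A_h\le C\int_{F^{-1}(K')}(\d A+\kappa).
\end{equation}

Let $h$ be a universal covering map from the unit disc to the component of $y$, with $h(0)=y$. Put $\epsilon:=|(t\circ h)'(0)|$. Since $|t|<1$, Landau's theorem gives an inverse branch of $t\circ h$, hence of $t$, on $D(t(y),c\epsilon^2)$. At $y$ we have $t^*\Leb=\frac14\epsilon^2\d A_h$. So $t^*\Leb\le Cr\d A_h$ on $\Sigma(r)$, and \eqref{eq:hyp} concludes the proof.
\end{proof}

\subsection{Curvature on average}

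Fix two coordinate balls in $X$, each relatively compact in a chart, and identify them with $\B$. Let $\Omega\subset Y_n$ be the set where $x_0$ lies in the first ball and $x_n$ in the second. The map
\[
 F=(z,w):=(x_0,x_n):\Omega\to\B^2
\]
is proper. Let $G:=U(k)\times U(k)$, with its Haar probability $\d g$. For $g=(g_1,g_2)$, write $z_i$ and $w_i$ for the coordinates of $g_1z$ and $g_2w$, and set
\[
 z':=(z_1,\dots,z_p),\qquad w':=(w_1,\dots,w_q),\qquad\Phi_g:=(z_1,\dots,z_{p-1},w'),\qquad\Psi_g:=(z',w').
\]
By Sard's theorem, for almost every $\zeta\in\C^{k-1}$ the fibre $\Sigma_{g,\zeta}:=\Phi_g^{-1}(\zeta)$ is empty or a smooth curve, with no component in $Y_n\setminus Y_n^\circ$. Lemma~\ref{lem:curve} applies to the restriction of $F$ to such a curve.

\begin{lemma}\label{lem:curvature}
We have $\displaystyle\int_G\int_{\C^{k-1}}\int_{\Sigma_{g,\zeta}\cap F^{-1}(K')}(\d A+\kappa)\d\Leb(\zeta)\d g\le C\Delta(n)$.
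\end{lemma}

\begin{proof}
We have $\Phi_g^*\Leb\le C\Xi$ in the sense of strongly positive forms. So Lemma~\ref{lem:mixed} bounds the contribution of $\d A$.

Choose $N\ge1$ such that the canonical section $\sigma$ of $\cL:=\mathcal O_Y(NR)$ clears the poles of all the exterior powers of $D\pi_2\circ(D\pi_1)^{-1}$. Put $\cL_n:=\bigotimes_jy_j^*\cL$ and $\sigma_n:=\prod_jy_j^*\sigma$. Lemma~\ref{lem:mixed} gives
\begin{equation}\label{eq:c1}
 \int_{Y_n}c_1(\cL_n)\wedge\Xi\le C\Delta(n).
\end{equation}

\smallskip\noindent\textbf{The atoms of $\kappa$.} Since $F$ is an immersion on $Y_n^\circ$, an atom $y$ lies outside $Y_n^\circ$. Let $j$ be the first index with $y_j(y)\in|R|$. Near $y$, the maps $x_0$ and $x_{j-1}$ differ by a local biholomorphism of $X$, and $x_{j-1}(y)\in\cB$. Along the curve $\Sigma_{g,\zeta}$ we therefore have
\[
 \operatorname{mult}_yF\le\operatorname{mult}_yx_0=\operatorname{mult}_yx_{j-1}\le\operatorname{ord}_y(y_j^*R)\le\operatorname{ord}_y\sigma_n .
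\]
So the atoms contribute at most $C\int[\operatorname{div}\sigma_n]\wedge\Xi\le C\Delta(n)$.

\smallskip\noindent\textbf{The diffuse part of $\kappa$.} On $Y_n^\circ$, let $D:=Dx_n\circ(Dx_0)^{-1}$ and $\bD:=(\Lambda^qD,\Lambda^{q+1}D)$. By the chain rule, $\sigma_n\bD$ extends to $Y_n$ as a holomorphic section of
\[
 \cL_n\otimes\bigoplus_{l=q,q+1}\operatorname{Hom}\big(x_0^*\Lambda^lTX,\ x_n^*\Lambda^lTX\big).
\]
Let $S:=\ddc\log\|\sigma_n\bD\|$. Here we use local holomorphic frames of $\cL_n$, and the metrics induced by $\omega$ on the other factor. The curvature of these metrics is bounded by $C(\omega_0+\omega_n)$. Hence $S$ is a closed current on $Y_n$ in the class $c_1(\cL_n)$, and $S\ge-C(\omega_0+\omega_n)$.

For linear forms $\xi_i,\eta_i$ on $\C^k$ and $\ell$ on $\C^{2k}$, define on $\Omega\cap Y_n^\circ$
\[
 M(\xi,\eta,\ell):=\frac{\d\xi_1(z)\wedge\dots\wedge\d\xi_{p-1}(z)\wedge\d\eta_1(w)\wedge\dots\wedge\d\eta_q(w)\wedge\d\ell(F)}{\d z},
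\]
where $\d z$ is the standard holomorphic volume form. The coefficients of this multilinear form are, up to sign, the minors of $D$ of orders $q$ and $q+1$, or zero. So $\|M\|\asymp\|\bD\|$. When $(\xi,\eta)$ are the forms defining $\Phi_g$, write $M=\ell(\tau_g)$ with $\tau_g\in\C^{2k}$. The vector $\tau_g$ spans the tangent line to the image of $\Sigma_{g,\zeta}$. Thus the diffuse part of $\kappa$ is the restriction of $2\pi\,\ddc\log\|\tau_g\|$ to the curve. Moreover, $\sigma_n\tau_g$ is holomorphic on $\Omega$.

\medskip\noindent\textbf{Claim.} The function $u:=\int_G\log\|\tau_g\|\d g-\log\|\bD\|$ satisfies $|u|\le C$.

The upper bound is clear. The mean of $\log|\lambda|$ on the unit sphere, for a linear form $\lambda$, is $\log\|\lambda\|$ minus a constant. Fix a unit form $\ell$ at which $\|M\|$ is attained, and apply this fact to one variable at a time. We get $\E\log|M|\ge\log\|M\|-C$ when the $\xi_i$ and $\eta_i$ are independent uniform unit forms. The Gram--Schmidt process turns them into Haar distributed orthonormal frames, and it does not decrease $|M|$. This proves the claim.

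\medskip
For almost every $g$, the current $S_g:=\ddc\log\|\sigma_n\tau_g\|$ is positive and closed on $\Omega$, and $\int_GS_g\d g=S+\ddc u$. Let $0\le\chi\le1$ be the pullback by $F$ of a cut-off function on $\B^2$ equal to $1$ on $K'$. The diffuse part contributes at most a constant times
\[
 \int_G\int_\Omega\chi S_g\wedge\Xi\d g=\int\chi S\wedge\Xi+\int u\,\ddc\chi\wedge\Xi\le\int_{Y_n}\big(S+C(\omega_0+\omega_n)\big)\wedge\Xi .
\]
By \eqref{eq:c1} and Lemma~\ref{lem:mixed}, this is at most $C\Delta(n)$.
\end{proof}

\subsection{From discs to balls}

Consider the measure $\bfm_n:=\d g\otimes\Psi_g^*\Leb$ on $G\times\Omega$. Its mass is at most $C\delta_q(n)$. For $\bfm_n$-almost every $(g,y)$, the map $\Psi_g$ is invertible near $y$, and we define the germ
\[
 \phi_{g,y}(t):=F\circ\Psi_g^{-1}\big(t,w'(y)\big)\qquad\text{at }t=z'(y)\in\C^p .
\]
Let $r(g,y)$ be the supremum of the radii of the balls centred at $z'(y)$ to which $\phi_{g,y}$ extends with values in $\B^2$. This radius, like the objects built from the germ below, is determined by its Taylor coefficients and is measurable in $(g,y)$.

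\begin{proposition}\label{prop:radius}
For all $r>0$, we have $\bfm_n\{(g,y):F(y)\in K,\ r(g,y)<r\}\le Cr\Delta(n)$.
\end{proposition}

\begin{proof}
Call a line through $z'(y)$ \emph{bad} if the restriction of $\phi_{g,y}$ does not extend to its disc of radius $r$ with values in $\B^2$. On the line parallel to the last axis, $\phi_{g,y}$ is the composition of $F$ with an inverse branch of $z_p$ on $\Sigma_{g,\zeta}$, where $\zeta=\Phi_g(y)$. By Fubini's theorem and Lemmas~\ref{lem:curve} and~\ref{lem:curvature}, the set of $(g,y)$ with $F(y)\in K$ for which this line is bad has measure at most $Cr\Delta(n)$.

The group $U(p)$ acts on $G$ by rotating $z'$. This action preserves $\bfm_n$ and is transitive on directions. By Markov's inequality, outside a set of measure $2Cr\Delta(n)$, at most half of the lines are bad. For the remaining $(g,y)$, Theorem~\ref{thm:SW} extends $\phi_{g,y}$ to a ball of radius $cr$, with a uniform bound. Since $F(y)\in K$, the Schwarz lemma shows that the extension has values in $\B^2$ on a ball of radius $c'r$, with $c'$ depending on $K$. It remains to replace $r$ by $r/c'$.
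\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Choose $d_{q+1}<\lambda<d_q$. Proposition~\ref{prop:growth} gives
\begin{equation}\label{eq:final}
 \Delta(n)\le C\delta_q(n)\sum_{j\ge0}\delta_{q+1}(j)\lambda^{-j}\le C\delta_q(n).
\end{equation}

\smallskip\noindent\textbf{Decomposition of $\alpha$.} The forms $(w')^*\Leb$, for $g_2\in U(k)$, generate the cone of strongly positive $(q,q)$-forms on $\C^k$, and they span all real $(q,q)$-forms. So the linear map $H\mapsto\int H(g_2)(w')^*\Leb\d g_2$, defined on continuous functions, is onto and open. It sends the positive functions to an open convex cone which is dense in the strongly positive cone, hence onto the interior of the latter. Taking $H$ constant in orthonormal coordinates shows that $\omega^q$ has values in this interior. It is therefore enough to treat the form $\alpha$ of the statement. Using a linear right inverse and a partition of unity, we can write on $\overline\B$
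\[
 \alpha=\int H(g_2,w)\,(w')^*\Leb\d g_2,\qquad\text{with }H\ge0\text{ continuous}.
\]

Take a finite smooth partition of unity on $X\times X$ subordinate to products of coordinate balls. Let $\chi$ be one of its functions, and let $K\subset\B^2$ be its support. Then $(f^n)^*\alpha$ is the sum of the currents $S_n:=z_*\big((\chi\circ F)\,w^*\alpha\big)$.

For a $p$-plane $V\subset\C^k$, let $J(g_1,V):=\binom kp|\det(z'|_V)|^2$. Then $\int J(g_1,V)\d g_1=1$. Put $Z_{g,\zeta}:=\{w'=\zeta\}\subset\Omega$ for $\zeta\in\C^q$. For almost every $\zeta$, it is empty or a manifold of dimension $p$ on which $z$ is generically an immersion. Evaluating $J$ on the image under $z$ of its tangent planes, we get for a test form $\varphi$
\begin{equation}\label{eq:slices}
 \langle S_n,\varphi\rangle=\int_G\int_{\C^q}\int_{Z_{g,\zeta}}\chi HJ\,z^*\varphi\ \d\Leb(\zeta)\d g,
 \qquad|J\,z^*\varphi|\le C\|\varphi\|_\infty(z')^*\Leb .
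\end{equation}

\smallskip\noindent\textbf{Plaques.} A \emph{plaque} of level $l\ge0$ is a triple $P=(g,Q,\phi)$ as follows. The set $Q\subset\C^p$ is an open dyadic cube of side $2^{-l}$ meeting the unit ball, and $3Q$ is the concentric cube three times as large. The map $\phi:3Q\to\overline{\B^2}$ is holomorphic and satisfies $z'\circ\phi=\mathrm{id}$. By Montel's theorem, the plaques of level $l$ form a compact metrizable space $\cP_l$. Let $[P]$ be the current of integration on the submanifold $z\circ\phi(Q)$ of $X$, with the continuous weight $\chi HJ$. This current is woven and depends continuously on $P$.

For $\bfm_n$-almost every $(g,y)$, let $Q_l$ be the dyadic cube of side $2^{-l}$ containing $z'(y)$. Let $l(g,y)$ be the least $l$ such that $\phi_{g,y}$ extends to $3Q_l$ with values in $\B^2$. The extension defines a plaque $P(g,y)$ of that level.

Fix a generic $(g,\zeta)$. By Remmert's theorem, $F(Z_{g,\zeta})$ is analytic in $\B^2$. Let $(g,Q,\phi)=P(g,y)$ with $y\in Z_{g,\zeta}$. By analytic continuation, $\phi(3Q)$ lies in one irreducible component of $F(Z_{g,\zeta})$. At almost every point of $\phi(Q)$, the set $F(Z_{g,\zeta})$ coincides locally with $\phi(Q)$. For a point $y'$ above such a point, the germ $\phi_{g,y'}$ is $\phi$. The dyadic cubes containing $Q$ are the same for $y$ and $y'$, so $P(g,y')=P(g,y)$.

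Thus the sets $\phi(Q)$ partition $F(Z_{g,\zeta})$, up to a null set for $(z')^*\Leb$. Each of them is covered by $Z_{g,\zeta}$ with an almost everywhere constant multiplicity. It follows that the part of \eqref{eq:slices} coming from $\{l(g,y)=l\}$ is the current
\[
 S_{n,l}=\int_{\cP_l}[P]\d\nu_{n,l}(P),\qquad\nu_{n,l}:=2^{2pl}\,P_*\big(\bfm_n|_{\{l(g,y)=l\}}\big).
\]
We have $S_n=\sum_lS_{n,l}$. If $l(g,y)>L$, then $r(g,y)\le C2^{-L}$. By \eqref{eq:slices}, Proposition~\ref{prop:radius} and \eqref{eq:final}, we obtain
\begin{equation}\label{eq:tight}
 \|\nu_{n,l}\|\le C2^{2pl}\delta_q(n)\qquad\text{and}\qquad\sum_{l>L}\|S_{n,l}\|\le C2^{-L}\delta_q(n).
\end{equation}

\smallskip\noindent\textbf{Passage to the limit.} Let $T$ be a limit of convex combinations of the currents $\delta_q(n)^{-1}(f^n)^*\alpha$. For each $\chi$ and each $l$, the corresponding combinations of the measures $\nu_{n,l}/\delta_q(n)$ are bounded on the compact space $\cP_l$. After a diagonal extraction, they converge to measures $\nu_{\chi,l}$. The second estimate in \eqref{eq:tight} is preserved by convex combinations, so
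\[
 T=\sum_\chi\sum_{l\ge0}\int_{\cP_l}[P]\d\nu_{\chi,l}(P).
\]
Hence $T$ is woven, and Theorem~\ref{thm:main} is proved.\qed

\appendix
\refstepcounter{section}
\section*{Appendix: Sharpness of the main theorem}

We first prove Theorem~\ref{thm:sharp} for surfaces. As in Wermer's classical example and in \cite{Duj16}, the obstruction comes from square-root branch points over a dense subset of a curve.

Let $E$ be an elliptic curve, with a translation-invariant area form $\d A$ of mass one. Let $z\mapsto z+\tau$ be a translation with dense orbits. Let $\cL$ be a Hermitian line bundle of degree $2$ on $E$, and let $\cL'$ be its pullback by this translation. Let $X:=\Pb(\cL\oplus\mathcal O)$, with points $(z,w)$ where $w\in\cL_z\cup\{\infty\}$. Choose non-zero sections
\[
 s\in H^0(\cL^4),\qquad t_1\in H^0(\cL^4\cL'^{-1}),\qquad t_2\in H^0(\cL^4\cL'^{-2}),\qquad t_3\in H^0(\cL^3\cL'^{-2}).
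\]
These bundles have degree at least $2$, so they have no base point. We can therefore arrange that $t_2$ and $t_3$ have no common zero, and that $t_2^4\ne st_3^4$ at the zeros of $t_1$. For $\epsilon>0$ and a non-zero $t\in H^0(\cL^2)$ with $|t|\le1$, set
\[
 P(z,w,w'):=w^4-s+\epsilon\big(t_1w'+(t_2+t_3w)w'^2\big).
\]
Define $f:=f_2\circ f_1$, where
\[
 f_1(z,w):=\big(z,w\pm\sqrt{t(z)}\big),\qquad f_2(z,w):=\{(z+\tau,w'):P(z,w,w')=0\},
\]
and the graphs are closed up in $X\times X$.

\begin{proposition}\label{prop:example}
The correspondences $f$ and $f^{-1}$ are holomorphic, $d_0=4$, $d_1=d_2=8$, and the eigenvalues of $f^*$ on $H^{1,1}(X)$ are $8$ and $4$. The currents $T_n$ converge. If $\epsilon$ is small and $t$ is suitably chosen, their limit is not woven.
\end{proposition}

\begin{proof}
\textbf{\textit{Step 1.}} \textit{The Green current.}
The graph of $f_1$ is finite over both factors. Our conditions on the sections ensure that the bihomogeneous form of $P$, of bidegree $(4,2)$, does not vanish identically when $(z,w)$ or $(z,w')$ is fixed, also at infinity. So $f$ and $f^{-1}$ are holomorphic, $d_0=4$ and $d_2=8$. The space $H^{1,1}(X)$ is spanned by the classes of a fibre and of the zero section. The operator $f_1^*$ multiplies both by $2$, while $f_2^*$ multiplies them by $2$ and $4$ respectively.

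Let $N:=\{|w|\le\max|s|^{1/4}+2\}$. For small $\epsilon$, we have $f^{-1}(N)\subset N$. Let $\theta$ be a smooth closed form in the class of the zero section, supported in $N$. Then $8^{-1}f^*\theta=\theta+\ddc u$ with $u$ continuous, and $|(f^j)^*u|\le4^j\max|u|$. Hence $8^{-n}(f^n)^*\theta$ converges to a current $T$ with continuous potentials, supported in $N$, such that $f^*T=8T$. We can write $\omega=c\theta+c'\d A+\ddc v$ with $c>0$ and $v$ smooth. So $8^{-n}(f^n)^*\omega\to cT$, and $T$ is positive.

The slices $\mu_z$ of $T$ on the fibres are probability measures without atoms, and they depend continuously on $z$. The measure $\mu:=T\wedge\d A=\int\mu_z\d A(z)$ gives no mass to curves and satisfies $f^*\mu=8\mu$.

\smallskip\noindent\textbf{\textit{Step 2.}} \textit{For small $\epsilon$, the absolutely continuous part $\mu_{ac}$ of $\mu$ has mass at most $0.1\,|D|$ over every open set $D\subset E$ of area $|D|$.}
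The constants in this step do not depend on $\epsilon$ or $t$. Let $\mathcal D(z,w')$ be the product of $P_w$ over the four roots $w$ of $P$. We regard it as a function of $(z+\tau,w')\in N$, with values in a fixed line bundle over $E$. For $\eta>0$, we have $\ddc\log(|\mathcal D|^2+\eta)\ge-C\d A$. Since $T$ is positive and closed, the fibre integral $U_\eta$ of this function against the slices of $T$ satisfies $\ddc U_\eta\ge-C\d A$ on $E$. Thus $\int U_\eta\d A\ge\max U_\eta-C$. Over a fixed point where $s\ne0$, we have $|\mathcal D|\ge c$ for small $\epsilon$. Letting $\eta\to0$ gives $\int\log|\mathcal D|\d\mu\ge-C$.

Consider a random backward orbit which starts with law $\mu$ and picks at each step one of the $8$ preimages uniformly. It is stationary. At each step we have $|P_w|\le C$, $|P_{w'}|\le C\epsilon$ and $\E\log|P_w|\ge-C$. The Jacobian of the corresponding inverse branch is $|P_{w'}/P_w|^2$, for the volume defined by $\d A$ and the metric of $\cL$. By Markov's inequality, with probability at least $0.9$ the Jacobian after $n$ steps is at most $(C\epsilon^2)^n$. This is at most $16^{-n}$ for small $\epsilon$. The endpoints of these orbits form a set of $\mu$-measure at least $0.9$ and of volume $O(8^n16^{-n})$. Hence $\mu_{ac}$ has total mass at most $0.1$.

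Finally, $f$ is given by local biholomorphisms outside curves, so $f^*\mu_{ac}=8\mu_{ac}$. The projection of $\mu_{ac}$ to $E$ is then invariant under translation by $\tau$, hence a multiple of $\d A$. This concludes Step 2.

\smallskip
Fix such an $\epsilon$. There are only finitely many $z$ with $\mathcal D(z,\cdot)\equiv0$. Three of the four zeros of $t$ can be prescribed freely. So we can choose $t$ with a simple zero $z_0$ such that, for every $j\ge1$,
\begin{equation}\label{eq:generic}
 t(z_0-j\tau)\ne0\qquad\text{and}\qquad\mathcal D(z_0-j\tau,\cdot)\not\equiv0 .
\end{equation}

\smallskip\noindent\textbf{\textit{Step 3.}} \textit{Slopes.}
We use the theorem of De Philippis and Rindler \cite[Theorem~1.1]{DPR16}: if a vector-valued measure is annihilated by a linear differential operator with constant coefficients, then its polar lies in the wave cone of the operator at almost every point of its singular part. For the exterior derivative on $2$-forms, the wave cone consists of the forms $\beta$ with $\xi\wedge\beta=0$ for some covector $\xi\ne0$, and these satisfy $\beta\wedge\beta=0$. So the polar of $T$ has rank one on a Borel set $\cR$ carrying the singular part of $\mu$. (See \cite{Duj12} for earlier results of this kind.)

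In local coordinates $(z,w)$, define the \emph{slope} $m_S$ of a positive $(1,1)$-current $S$ by
\[
 S\wedge i\d w\wedge\d\bar z=m_S\;S\wedge i\d z\wedge\d\bar z .
\]
The slope of a graph $w=\phi(z)$ is $\phi'$. Pushing forward by a biholomorphism $(z,w)\mapsto(z+a,\psi(z,w))$ changes a slope $m$ into $\psi_z+\psi_wm$. Since a positive form of rank one is extremal,
\begin{equation}\label{eq:slope}
 0\le S\le T\quad\Longrightarrow\quad m_S=m_T\ \text{ on }\cR,\text{ almost everywhere for }S\wedge\d A .
\end{equation}

Suppose that $T$ is woven. Divide a fundamental domain of $E$ into dyadic cells. On a non-vertical curve, almost every point lies in a graph over a sufficiently small cell. By monotone convergence, there is a cell over which $T$ dominates an integral $S$ of graphs with total weight at least $0.9$. These graphs lie in $N$, so their slopes are bounded by some $M$ over a smaller disc $D$. By Step 2 and \eqref{eq:slope},
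\begin{equation}\label{eq:small-slope}
 \cR\cap\{|m_T|\le M\}\ \text{ has $\mu$-mass at least }0.8\,|D'|\text{ over every disc }D'\subset D.
\end{equation}

\smallskip\noindent\textbf{\textit{Step 4.}} \textit{Large slopes.}
Choose $n\ge1$ with $z_0-n\tau\in D$. By \eqref{eq:generic}, near all but finitely many points of the fibre over $z_0$, the $8^n$ inverse branches of $f^n$ are local biholomorphisms $(z,w)\mapsto(z-n\tau,\psi(z,w))$. Recall that $\mu_{z_0}$ has no atoms and that $\mu_z$ is continuous in $z$. So there are a disc $D_0\ni z_0$ with $D_0-n\tau\subset D$, and an open set $O\subset\C$, such that $\mu_z(O)\ge0.9$ for $z\in D_0$ and such that all the branches satisfy $|\psi_z|\le C$ and $|\psi_w|\ge1/C$ on $D_0\times O$.

Put $M':=C(M+C+1)$. Since $z_0$ is a simple zero of $t$, there is a disc $D''\subset D_0\setminus\{z_0\}$ on which $|(\sqrt t)'|\ge M'$. Let $S':=\frac14f_2^*T$, whose slices have mass one. Over $D''$, the current $T$ is the mean of the two translates of $S'$ by $\pm\sqrt t$. Their slopes at corresponding points are $m_{S'}\pm(\sqrt t)'$, and at least one of these numbers has modulus at least $M'$. By \eqref{eq:slope} and Step 2, the set
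\[
 \mathcal T:=(D''\times O)\cap\{|m_T|\ge M'\}
\]
satisfies $\mu(\mathcal T)\ge(0.5-0.1-0.1)|D''|$.

The measure $8^{-n}(f^n)^*(\mu|_{\mathcal T})$ is dominated by $\mu$. It lies over $D':=D''-n\tau$ and has mass at least $0.3\,|D'|$. Each local inverse branch pushes $8^{-n}T$ to a current dominated by $T$, whose slope has modulus greater than $M$ on the image of $\mathcal T$. By \eqref{eq:slope}, our measure gives no mass to $\cR\cap\{|m_T|\le M\}$. This contradicts \eqref{eq:small-slope}, because the mass of $\mu$ over $D'$ is $|D'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $(X,f)$ be as above, and let $h_j$ be the map of $\Pb^j$ which squares the coordinates. Consider $f\times h_{q-1}\times h_{p-1}^{-1}$ on $X\times\Pb^{q-1}\times\Pb^{p-1}$, with a product K\"ahler form. This correspondence and its inverse are holomorphic. It acts on $H^{i,i}(X)\otimes H^{j,j}(\Pb^{q-1})\otimes H^{j',j'}(\Pb^{p-1})$ as $2^{j+p-1-j'}f^*$. Hence $d_{q-1}=2^k$ and $d_q=d_{q+1}=2^{k+1}$. The eigenvalue $2^{k+1}$ is simple on $H^{q,q}$, and the other eigenvalues have modulus at most $2^k$.

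Expanding $\omega^q$, we see that $T_n$ converges to a positive multiple of $T\otimes\mu_0\otimes[\Pb^{p-1}]$, where $\mu_0$ is the equilibrium measure of $h_{q-1}$. If a tensor product of non-zero positive currents is woven, then so is each factor \cite[Proposition~2.3]{dTD12}. By Proposition~\ref{prop:example}, the limit is not woven.
\end{proof}

\begin{example}\label{ex:laminar}
On $E\times E$, let $f$ be the sum of the automorphisms given by $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and by its transpose. Then $d_0=d_2=2$. Identifying constant $(1,1)$-forms with Hermitian matrices, $f^*$ acts by $H\mapsto A^tHA+AHA^t$. Its eigenvalues are $1$, $2$ and $(5\pm\sqrt{17})/2$, so all the assumptions of \cite{LV26b} hold. The Green current is a multiple of the form with matrix $\left(\begin{smallmatrix}1&y\\y&1\end{smallmatrix}\right)$, where $y=(\sqrt{17}-1)/4<1$. This form has rank two everywhere, whereas a laminar current has rank one almost everywhere. So the Green current is woven but not laminar.
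\end{example}

\end{document}
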